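\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}

\title{A Simple Subexponential Algorithm for\\ Continuous Euclidean $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In continuous Euclidean $k$-means, we must divide $n$ points of $\mathbb{Q}^d$ into $k$ clusters so that the total squared distance from the points to their cluster means is as small as possible. Tan [arXiv 2026] recently showed that, for unrestricted $k$ and $d=(\log n)^{o(1)}$, an optimal solution can be found deterministically in $O^*(2^{o(n)})$ time and polynomial space.

We give a short, self-contained proof of this theorem. After $o(n)$ suitable points are removed, the graph joining nearby points falls into components that each contain $o(n)$ optimal clusters. Our algorithm guesses the removed points and solves each part separately.

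The proof also gives more. The running time is subexponential for all $d\le \log n/(9\log\log n)$, and it is $O^*(2^{O(n^{1-1/(2d+1)}\log n)})$ for fixed $d$. The algorithm also works in the real-RAM model, which answers a question of Tan.
\end{abstract}

\section{Introduction}

An instance of continuous Euclidean $k$-means consists of a set $P\subseteq\mathbb{Q}^d$ of $n$ points and an integer $1\le k\le n$. We may place $k$ centers anywhere in $\mathbb{R}^d$, and every point pays its squared distance to the closest one. The goal is to minimize the total payment. Since the best center for a group of points is its mean, a solution can be described by a partition of $P$ into $k$ nonempty clusters.

The problem goes back to work on quantization~\cite{Lloyd}. It is solvable in polynomial time on the line~\cite{Wu}, but it is NP-hard in the plane~\cite{MNV}, and also for $k=2$ in unrestricted dimension~\cite{Dasgupta}. Inaba, Katoh, and Imai~\cite{IKI} solved it with $O(n^{kd+1})$ arithmetic operations for fixed $k$ and $d$. Aman, Karthik C.~S., and Punna~\cite{AKP} asked whether the general time bound $O^*(2^n)$ can be beaten in high dimensions.

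Tan~\cite{Tan} recently gave a deterministic algorithm that takes $O^*(2^{o(n)})$ time and polynomial space for every $k$ when $d=(\log n)^{o(1)}$. This is the closest earlier work, and we know of no other proof of the result. Tan's algorithm first creates a gap in the cluster sizes, and then uses a grid to confine the small clusters to blocks with few points. The large clusters may still meet many blocks. They are assembled by lifting the cost to affine scores and sampling every region of a hyperplane arrangement. Is it necessary to treat small and large clusters by different methods? We show that it is not, and obtain the following stronger form of Tan's theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a set $P\subseteq\mathbb{Q}^d$ of $n$ points and an integer $1\le k\le n$, computes an optimal continuous Euclidean $k$-means partition of $P$ in polynomial space and in time
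\[
O^*\Bigl(2^{O(d^2\,n^{1-1/(2d+1)}\log n)}\Bigr).
\]
This is $O^*(2^{o(n)})$ for $d\le \log n/(9\log\log n)$, and in particular for $d=(\log n)^{o(1)}$.
\end{theorem}

Logarithms are to base $2$. There is no restriction on the bit length of the coordinates. Both the space bound and the factor hidden by $O^*$ are polynomial in the binary length of the input.

\subparagraph{Overview of the approach.}
Let $\Delta$ be the largest $\ell_\infty$-diameter of a cluster in an optimal partition. An exchange argument shows that the center of any cluster $C$ is at distance at least $\Delta/(2\sqrt{|C|})$ from all other centers. Only large clusters can therefore have crowded centers, and there are few large clusters. It follows that a cube of side $t\Delta$, for a slowly growing $t$, contains $o(n)$ centers. On the other hand, a randomly shifted grid of such cubes passes near the clusters of only $o(n)$ points. Once these points are guessed and set aside, the instance splits into independent blocks with $o(n)$ clusters each. A block with $j$ clusters can be solved in $O^*(n^{O(dj)})$ time, however many points it has.

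Several of these ideas come from Tan~\cite{Tan}, who applies them to the small clusters: the exchange that separates centers, the packing of centers in the cells of a shifted grid, and the guessing of the clusters cut by the grid. Grid shifting itself goes back to Hochbaum and Maass~\cite{HM}. Our change is to take the scale from \emph{all} clusters, and to bound the number of \emph{clusters} in a block instead of the number of points. No cluster then meets two blocks. This removes the size gap, the treatment of heavy cells, the affine scores, and the arrangement. The grid appears only in our analysis, so its shifts need not be enumerated. The proof below uses no earlier result as a black box.

\section{Preliminaries}

We assume $d\le n$, since otherwise trying all $k^n$ assignments already meets the bound of Theorem~\ref{thm:main}. We write $\|\cdot\|$ for the Euclidean norm. The \emph{width} of a set is the largest $\ell_\infty$-distance between two of its points.

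A nonempty set $S\subseteq P$ has \emph{center} $\mu(S)=\frac1{|S|}\sum_{p\in S}p$ and \emph{cost} $\cost(S)=\sum_{p\in S}\|p-\mu(S)\|^2$. Expanding the squares gives, for every $z\in\mathbb{R}^d$,
\begin{equation}\label{eq:mean}
\sum_{p\in S}\|p-z\|^2=\cost(S)+|S|\,\|z-\mu(S)\|^2 .
\end{equation}

For $Y\subseteq P$ and $1\le j\le |Y|$, a \emph{$j$-partition} of $Y$ is a partition into $j$ nonempty clusters. Its cost is the sum of the costs of its clusters, and $\OPT(Y,j)$ denotes the minimum such cost. Any assignment of the points of $Y$ to at most $j$ locations in $\mathbb{R}^d$ has total squared distance at least $\OPT(Y,j)$. Indeed, we can split its groups until there are exactly $j$, and then apply~\eqref{eq:mean} to each group.

The next lemma compares an optimal partition with two such assignments. Part~(a) is a weak form of the local optimality condition of Hartigan's method, whose geometry was studied by Telgarsky and Vattani~\cite{TV}. Part~(b) adapts Tan's split-and-merge argument to clusters of all sizes.

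\begin{lemma}[Exchange]\label{lem:exchange}
Fix an optimal $j$-partition of $Y\subseteq P$, and let $\Delta$ be the largest width of its clusters. Any two distinct clusters $C$ and $D$ satisfy
\begin{enumerate}
\item[(a)] $\|x-\mu(C)\|\le\bigl(1-\frac1{2n}\bigr)\|x-\mu(D)\|$ for every $x\in C$;
\item[(b)] $\|\mu(C)-\mu(D)\|\ge \Delta/(2\sqrt{|C|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a=\|x-\mu(C)\|$ and $b=\|x-\mu(D)\|$. Move the center of $D$ a distance $b/n$ towards $x$, and reassign $x$ to it. All other centers stay in place. By~\eqref{eq:mean} and $|D|\le n-1$, the total squared distance changes by
\[
|D|\,\frac{b^2}{n^2}+\Bigl(1-\frac1n\Bigr)^2b^2-a^2
\;\le\;\Bigl(1-\frac1n\Bigr)b^2-a^2 .
\]
The change is nonnegative by optimality. Hence $a\le b\sqrt{1-1/n}\le(1-\frac1{2n})b$.

(b) A cluster of width $\Delta$ contains a point $x$ at distance at least $\Delta/2$ from its own center. By~(a), $x$ is at distance at least $\Delta/2$ from every center. Reassign all points of $C$ to $\mu(D)$. By~\eqref{eq:mean}, this adds $|C|\,\|\mu(C)-\mu(D)\|^2$ to the total. Now move the unused center of $C$ to $x$, and reassign $x$ to it. This saves at least $\Delta^2/4$, whether or not $x\in C$. Optimality gives $|C|\,\|\mu(C)-\mu(D)\|^2\ge\Delta^2/4$.
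\end{proof}

We also need to solve instances with few clusters. The time bound below is essentially that of Inaba, Katoh, and Imai~\cite{IKI}. We prove it directly because we need polynomial space, with $d$ and $j$ growing. Rounding centers to a finite candidate set is standard in approximation algorithms~\cite{Matousek}. Here Lemma~\ref{lem:exchange} ensures that rounding preserves the partition exactly.

\begin{lemma}[Few clusters]\label{lem:few}
Given $Y\subseteq P$ and $1\le j\le|Y|$, an optimal $j$-partition of $Y$ can be computed in $O^*(n^{O(dj)})$ time and polynomial space.
\end{lemma}

\begin{proof}
The case $j=|Y|$ is trivial. Otherwise, fix an optimal $j$-partition, and let $\Delta>0$ be the largest width of its clusters. Put $N=9dn^2$ and
\[
Q_\Delta=\Bigl\{\,p+\frac{\Delta}{N}\,v \;:\; p\in Y,\ v\in\{-N,\ldots,N\}^d\Bigr\}.
\]
Each center $\mu(C)$ is within $\ell_\infty$-distance $\Delta$ of the points of $C$. Hence some $z_C\in Q_\Delta$ satisfies $\|z_C-\mu(C)\|\le \sqrt d\,\Delta/(2N)\le\delta$, where $\delta=\Delta/(18n^2)$.

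Let $x\in C$ and $D\ne C$, and write $a=\|x-\mu(C)\|$ and $b=\|x-\mu(D)\|$. Lemma~\ref{lem:exchange} gives
\[
2b\ge a+b\ge\|\mu(C)-\mu(D)\|\ge\frac{\Delta}{2n},
\qquad\text{and so}\qquad
b-a\ge\frac{b}{2n}\ge\frac{\Delta}{8n^2}>2\delta .
\]
Thus $\|x-z_C\|\le a+\delta<b-\delta\le\|x-z_D\|$. Assigning each point to its nearest rounded center therefore recovers the optimal partition.

We try every positive $\ell_\infty$-distance between points of $Y$ as $\Delta$, and every $j$-tuple of points of $Q_\Delta$. For each tuple, we group the points of $Y$ by their nearest entry, breaking ties by index. If all $j$ groups are nonempty, we compute the cost of this partition from the true means. We keep the cheapest partition found. There are at most $n^2\bigl(n(2N+1)^d\bigr)^j=n^{O(dj)}$ choices, and we process them one at a time, each in polynomial time.
\end{proof}

\section{The Algorithm}

If $k=n$, we return the partition into singletons. From now on, let $k<n$, and set
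\[
t=\bigl\lfloor n^{1/(2d+1)}\bigr\rfloor,
\qquad
q=\lfloor 5dn/t\rfloor .
\]
We divide $P$ into blocks with at most $q$ optimal clusters each, and solve the blocks by Lemma~\ref{lem:few}.

\subsection{Dividing the Points into Blocks}

For $\Delta>0$ and $B\subseteq P$, consider the graph on $P\setminus B$ in which two points are adjacent if their $\ell_\infty$-distance is at most $\Delta$. The \emph{blocks} of $(\Delta,B)$ are the vertex sets of the connected components of this graph, together with $B$ itself if it is nonempty. They form a partition of $P$.

\begin{lemma}\label{lem:blocks}
Fix an optimal $k$-partition of $P$, and let $\Delta>0$ be the largest width of its clusters. There is a set $B\subseteq P$ with $|B|\le q$ such that every block of $(\Delta,B)$ is a union of at most $q$ clusters.
\end{lemma}

\begin{proof}
Take an axis-parallel grid of half-open cubes of side $t\Delta$, called \emph{cells}, with a uniformly random shift. For a cluster $C$, let $C^+\subseteq\mathbb{R}^d$ consist of all points within $\ell_\infty$-distance $\Delta/2$ of some point of $C$. Let $B$ be the union of the clusters $C$ for which $C^+$ meets more than one cell. Since $C^+$ has width at most $2\Delta$, the grid cuts it in any given coordinate with probability at most $2/t$. Thus the expected size of $B$ is at most $2dn/t$. Fix a shift with $|B|\le 2dn/t$. Then $B$ contains at most $q$ points, and hence at most $q$ clusters.

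Every cluster outside $B$ is a clique of the graph, so each component is a union of clusters. If $p\in C$ and $p'\in D$ are adjacent, their midpoint belongs to both $C^+$ and $D^+$, so these two sets lie in the same cell. Hence each component lies in a single cell. By convexity, so do the centers of its clusters.

It remains to count the centers in one cell. Divide the cell into $t^{2d}$ subcubes of side $\Delta/t$. At most $t^{2d}\le n/t$ centers are alone in their subcube. If $\mu(C)$ shares its subcube with another center, then Lemma~\ref{lem:exchange}(b) gives
\[
\frac{\Delta}{2\sqrt{|C|}}\le\frac{\sqrt d\,\Delta}{t},
\qquad\text{that is,}\qquad
|C|\ge\frac{t^2}{4d}.
\]
At most $4dn/t^2$ clusters are this large. The cell therefore contains at most $n/t+4dn/t^2\le 5dn/t$ centers. Since this count is an integer, it is at most $q$.
\end{proof}

\subsection{Solving and Combining the Blocks}

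For every positive $\ell_\infty$-distance $\Delta$ between two points of $P$, and every $B\subseteq P$ with $|B|\le q$, the algorithm performs three steps.
\begin{enumerate}
\item Compute the blocks $X_1,\ldots,X_f$ of $(\Delta,B)$.
\item For every $i$ and every $1\le j\le\min\{q,|X_i|\}$, compute an optimal $j$-partition of $X_i$ by Lemma~\ref{lem:few}.
\item Distribute the $k$ clusters among the blocks by the usual knapsack recurrence. Set $T(0,0)=0$ and $T(0,h)=\infty$ for $h>0$. For $1\le i\le f$ and $0\le h\le k$, set
\[
T(i,h)=\min_{1\le j\le\min\{q,|X_i|,h\}}\bigl(T(i-1,h-j)+\OPT(X_i,j)\bigr),
\]
where an empty minimum is $\infty$. If $T(f,k)$ is finite, trace back the minimizing choices to obtain a $k$-partition of $P$ with this cost.
\end{enumerate}
The output is the cheapest partition obtained over all pairs $(\Delta,B)$.

\section{Analysis of the Algorithm}

\subsection{Correctness}

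Every partition obtained in Step~3 is a $k$-partition of $P$, so it suffices to show that one of them costs at most $\OPT(P,k)$. Fix an optimal $k$-partition. The algorithm tries the pair $(\Delta,B)$ given by Lemma~\ref{lem:blocks}. For this pair, each block $X_i$ is a union of $j_i$ optimal clusters, where $1\le j_i\le\min\{q,|X_i|\}$ and $\sum_i j_i=k$. These clusters form a $j_i$-partition of $X_i$. Therefore
\[
T(f,k)\le\sum_{i=1}^f\OPT(X_i,j_i)\le\OPT(P,k).
\]

\subsection{Running Time and Space}

\subparagraph{Running time.}
There are at most $n^2(n+1)^q$ pairs $(\Delta,B)$. Each requires at most $\sum_i|X_i|=n$ calls to Lemma~\ref{lem:few}, all with $j\le q$, and polynomial additional work. Since $t\ge\frac12n^{1/(2d+1)}$, we have $q\le 10d\,n^{1-1/(2d+1)}$. The total time is thus
\[
O^*\bigl(n^{O(dq)}\bigr)=O^*\Bigl(2^{O(d^2\,n^{1-1/(2d+1)}\log n)}\Bigr).
\]
If $d\le\log n/(9\log\log n)$, then $2d+1\le 3d\le\log n/(3\log\log n)$, and so $n^{1/(2d+1)}\ge\log^3 n$. The exponent is then $O(nd^2/\log^2 n)=O(n/(\log\log n)^2)=o(n)$.

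\subparagraph{Space and arithmetic.}
The pairs $(\Delta,B)$ and the calls to Lemma~\ref{lem:few} are processed one at a time, so only polynomially many numbers are stored. These numbers have polynomial bit length. To see this, let $W$ be the product of all input denominators. The coordinates of the points of $Q_\Delta$ are integer multiples of $1/(NW)$. By~\eqref{eq:mean} with $z=0$, every cost and every finite entry of $T$ is an integer multiple of $1/(n!\,W^2)$ and is at most $\sum_{p\in P}\|p\|^2$. This completes the proof of Theorem~\ref{thm:main}.

The algorithm applies only the four arithmetic operations and comparisons to the coordinates. It never takes the floor of a coordinate, because the shifted grid and the rounding of the centers occur only in the proofs. Rationality was used only to bound bit lengths. Hence Theorem~\ref{thm:main} also holds for $P\subseteq\mathbb{R}^d$ on a real RAM, with the space and the hidden factor polynomial in $n$ and $d$. Tan~\cite{Tan} left this extension open.

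\section{Conclusion}

In low dimension, removing few points splits an optimal $k$-means partition into connected components with few clusters each. This fact reduces the problem with unrestricted $k$ to the problem with few clusters, and it gives a subexponential algorithm that treats clusters of all sizes alike.

The argument gives no useful bound once $d$ is of order $\log n$, since $t$ is then a constant. It would be interesting to know whether subexponential time is possible for all $d=o(\log n)$. Our result does not settle the question of Aman, Karthik C.~S., and Punna~\cite{AKP} in arbitrary dimension.

\end{document}
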